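# A quantitative Gallai–Edmonds theorem for the matching polynomial

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ku and Chen extended Gallai's Lemma and the Stability Lemma to every root of the matching polynomial. We strengthen both lemmas to inequalities with absolute constants that also control clusters of nearby roots. For a connected vertex-transitive graph with $n$ vertices and Laplacian spectral gap $\lambda$, it follows that the roots are not only simple but at least $\sqrt{2\lambda}/n$ apart. This is sharp up to a constant factor. For an infinite connected vertex-transitive graph, the matching measure is $\frac12$-Hölder, and this exponent is optimal. For a non-amenable Cayley graph, it is absolutely continuous with bounded density. The main tool is a positivity identity for sums over paths.

## 1. Introduction

### Notation

Graphs are simple, countable and of bounded degree. For a finite graph $G$ on $n$ vertices, the matching polynomial is
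$$\mu(G,x)=\sum_M(-1)^{|M|}x^{n-2|M|},$$
where $M$ runs over the matchings. Its roots are real [HL].

The *path tree* $T_v$ has as vertices the paths of $G$ starting at $v$. Two paths are adjacent if one extends the other by one edge. The *matching measure* $\rho_v$ is the spectral measure of the adjacency operator of $T_v$ at the one-vertex path $v$; see [ACFK, ACH, BM]. For $z=\theta+i\eta$ with $\eta>0$, put
$$h(t)=\frac{\eta^2}{(t-\theta)^2+\eta^2},\qquad g_v=\int\frac{d\rho_v(t)}{z-t},\qquad b_v=-\operatorname{Im}g_v,\qquad p_v=\eta b_v=\int h\,d\rho_v .$$
Thus $0<p_v\le1$, and $p_v\downarrow\rho_v(\{\theta\})$ as $\eta\downarrow0$. A superscript, as in $p_v^{G-u}$, indicates a graph other than $G$.

For finite $G$, Godsil [G81] showed that $g_v=\mu(G-v,z)/\mu(G,z)$. Since $\sum_v\mu(G-v,z)=\mu'(G,z)$, the measure $\sum_v\rho_v$ counts the roots with multiplicity.

In a finite graph, $v$ is *$\theta$-essential*, *$\theta$-neutral* or *$\theta$-positive* according as the rational function $g_v$ is infinite, finite and nonzero, or zero at $\theta$. So $v$ is essential exactly when $\rho_v(\{\theta\})>0$, and $p_v$ measures how essential $v$ is at resolution $\eta$. A *special* vertex is a non-essential vertex with an essential neighbour. Special vertices are positive [G95].

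### Previous results

Ku and Chen [KC] proved the following for finite graphs.

* **Stability Lemma.** Deleting a $\theta$-special vertex does not change the type of any other vertex.
* **Gallai's Lemma.** If $G$ is connected and every vertex is $\theta$-essential, then $\theta$ is a simple root. In particular, connected vertex-transitive graphs have simple roots.

Ku and Wong [KW] extended these results to weighted graphs. Spier [Sp] refined the Stability Lemma: deleting a special vertex preserves the value $g_v(\theta)\in\mathbb R\cup\{\infty\}$ at every other vertex.

Bencs and Mészáros [BM], generalizing work of Salez [Sa] on trees, extended the theory to infinite graphs. They proved that the matching measure of an infinite connected vertex-transitive graph has no atoms. For limits of finite transitive graphs this was due to Abért, Csikvári and Hubai [ACH], who expected the matching measure of $\mathbb Z^d$ to be absolutely continuous.

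These theorems concern one exact value $\theta$, and give no estimate for nearby roots. General separation bounds for integer polynomials give only exponentially small gaps. The power-law estimates for transitive graphs that I know of concern $\theta=0$:

* Csikvári [C] proved $\rho_v([-s,s])\le 2s\sqrt{D-1}/D$ for finite bipartite vertex-transitive graphs of degree $D\ge2$.
* The bound on near-perfect matchings in [KRS] shows that a connected vertex-transitive graph of even order $n$ has no root within $cn^{-3/2}$ of $0$.

### New results

The first theorem holds for every graph and every $z$.

**Theorem 1 (Structure theorem).** There are unit vectors $(e_v)_{v\in V(G)}$ in a real Hilbert space, with nonnegative and automorphism-invariant inner products, such that for every vertex $u$,
$$\sum_{v}p_up_v\langle e_u,e_v\rangle=\int h^2\,d\rho_u\le p_u, \tag{A}$$
$$\sum_{v\sim u}p_up_v\|e_u-e_v\|^2\le 2\eta^2(1-p_u). \tag{B}$$

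By (B), adjacent vertices that are nearly essential have nearly equal vectors. By (A), vertices with nearly equal vectors have total mass at most about $1$.

**Theorem 2 (Quantitative Gallai Lemma).** Let $u\in S\subseteq V(G)$. Suppose every vertex of $S$ is joined to $u$ by a path inside $S$ with at most $R$ edges.

(a) With $\varepsilon=\min_{v\in S}p_v$,
$$\Big(1-\frac{\eta^2R^2}{\varepsilon^2}\Big)\sum_{v\in S}p_v\le1 .$$

(b) Let $I$ be a compact interval of length $|I|\ge0$. If $\rho_v(I)>2R|I|$ for all $v\in S$, then $\sum_{v\in S}\rho_v(I)<2$.

In particular, if $G$ is finite and connected with radius $R$, and $\rho_v(I)>2R|I|$ for every $v$, then $I$ contains exactly one root, counted with multiplicity.

The case $|I|=0$ of the last statement is the Gallai Lemma of Ku and Chen.

**Theorem 3 (Quantitative Stability Lemma).** For every edge $uw$, every vertex $v\ne u$ and every $z$ in the upper half-plane,
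$$p_w\,p_v^{G-u}\le10\,p_v \tag{1}$$
and
$$\big|g_v-g_v^{G-u}\big|\le\frac{|g_u|}{\eta}\,\min\Big\{b_v^{G-u},\ \frac{10\,b_v}{p_w}\Big\}. \tag{2}$$

This contains the stability lemmas of Ku–Chen and Spier. Indeed, let $G$ be finite, and let $u$ be $\theta$-special with essential neighbour $w$. As $\eta\downarrow0$, both $|g_u|/\eta$ and $1/p_w$ stay bounded. If either $g_v(\theta)$ or $g_v^{G-u}(\theta)$ is finite, the right side of (2) tends to $0$, so the two values agree. Otherwise both are infinite.

For vertex-transitive graphs, $\rho=\rho_v$ does not depend on $v$.

**Theorem 4 (Root separation).** Let $G$ be connected and vertex-transitive with $n\ge2$ vertices. Let $\lambda$ be the smallest positive eigenvalue of its Laplacian, and let $\theta_1,\dots,\theta_n$ be the roots of $\mu(G,x)$. For every $i$,
$$\sum_{j\ne i}\frac1{(\theta_i-\theta_j)^2}\le\frac{n(n-1)}{2\lambda}.$$
In particular, any two roots differ by more than $\sqrt{2\lambda}/n$.

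A transitive graph is *unimodular* if it satisfies the mass-transport principle: $\sum_xF(o,x)=\sum_xF(x,o)$ for every automorphism-invariant $F:V\times V\to[0,\infty]$. All Cayley graphs are unimodular [LP, Chapter 8]. A graph is *non-amenable* if the bottom $\lambda_0$ of the spectrum of its Laplacian on $\ell^2(V)$ is positive.

**Theorem 5 (Regularity of the matching measure).** Let $G$ be infinite, connected and vertex-transitive. Let $B(r)$ be the number of vertices at distance less than $r$ from a given vertex, and let $I$ be a compact interval.

(a) $\rho(I)\le2|I|^{1/2}$.

(b) If $B(r)\ge cr^d$ for all $r>0$, with $c>0$, then $\rho(I)\le2c^{-1/(d+1)}|I|^{d/(d+1)}$. This applies to $\mathbb Z^d$.

(c) If $G$ has exponential growth, then $\rho(I)\le C_G|I|\log(1/|I|)$ for $0<|I|\le\frac12$.

(d) If $G$ is unimodular and non-amenable, then $\rho$ is absolutely continuous, with density at most $1/(\pi\sqrt{\lambda_0})$.

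The same estimates remove the bipartiteness hypothesis from a theorem of Csikvári [C]. Write $\operatorname{pm}(G)$ for the number of perfect matchings.

**Corollary 6.** Let $(G_k)$ be a Benjamini–Schramm convergent sequence of finite connected vertex-transitive graphs of even order and uniformly bounded degree. Then $|V(G_k)|^{-1}\log\operatorname{pm}(G_k)$ converges.

Section 7 gives examples showing sharpness. Absolute continuity for $\mathbb Z^d$, $d\ge2$, is not proved here.

## 2. Path identities

This section collects standard tools, which go back to Heilmann and Lieb [HL] and Godsil [G81]. The use of path-tree resolvents in Gallai–Edmonds theory follows [Sa, BM].

Let $G$ be finite. Give each vertex its own variable $z_v$, with $\eta_v=\operatorname{Im}z_v>0$. For an induced subgraph $H$, put
$$\mu(H)=\sum_M(-1)^{|M|}\prod_{v\in V(H)\setminus V(M)}z_v ,$$
where $M$ runs over the matchings of $H$. For $u\in V(H)$,
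$$\mu(H)=z_u\,\mu(H-u)-\sum_{v\in V(H),\,v\sim u}\mu(H-u-v). \tag{3}$$

Put $g_u=\mu(G-u)/\mu(G)$ and $b_u=-\operatorname{Im}g_u$. Induction on the number of vertices, using (3), shows that $\mu(G)\neq0$, that $b_u>0$, and that
$$\operatorname{Im}\frac1{g_u}=\frac{b_u}{|g_u|^2}=\eta_u+\sum_{v\sim u}b_v^{G-u}. \tag{4}$$

For a path $P$, let $g_P=\mu(G-P)/\mu(G)$, where $G-P$ is obtained by deleting the vertices of $P$. Summing over paths from $u$ to $v$, define
$$\Delta_{uv}=\sum_{P:u\to v}g_P^2,\qquad W_{uv}=\sum_{P:u\to v}|g_P|^2,\qquad K_{uv}=\sum_{P:u\to v}(\operatorname{Im}g_P)^2 .$$
The only path from $u$ to $u$ is the one-vertex path. Reversing paths shows that all three matrices are symmetric. Also,
$$|\Delta_{uv}|\le W_{uv},\qquad K_{uv}=\tfrac12(W_{uv}-\operatorname{Re}\Delta_{uv}),\qquad K_{uu}=b_u^2. \tag{5}$$

Fix $u$, and consider the following objects on $T_u$:

* the adjacency matrix $A$;
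* the diagonal matrix $Z$ whose entry at a path ending in $t$ is $z_t$;
* the indicator vector $\delta$ of the root;
* the vector $\mathbf g=(g_P)_{P\in T_u}$.

The matrix $Z-A$ is symmetric and has positive definite imaginary part, so it is invertible. Moreover,
$$(Z-A)\mathbf g=\delta. \tag{6}$$
Indeed, let $P$ end in $t$, and let $P^-$ be $P$ with $t$ removed. The coordinate $P$ of (6) is (3), applied to $G-P^-$ at $t$ and divided by $\mu(G)$. When all $z_v$ equal $z$, (6) shows that the present notation agrees with Section 1.

Write $\partial_v$ and $\bar\partial_v$ for the Wirtinger derivatives with respect to $z_v$ and $\bar z_v$.

**Lemma 7.** We have
$$\sum_v\eta_vW_{uv}=b_u, \tag{7}$$
$$\partial_vg_u=-\Delta_{uv}, \tag{8}$$
$$\Delta_{uv}=g_u\,(g_v-g_v^{G-u})\qquad(u\ne v). \tag{9}$$

*Proof.* By (6), $\mathbf g^*(Z-A)\mathbf g=\overline{g_u}$. Taking imaginary parts gives (7).

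Differentiating $g_u=\delta^{\mathsf T}(Z-A)^{-1}\delta$ gives $\partial_vg_u=-\mathbf g^{\mathsf T}(\partial_vZ)\mathbf g$, which is (8).

For $v\ne u$, differentiating $\mu(G-u)/\mu(G)$ directly gives $\partial_vg_u=g_ug_v^{G-u}-g_ug_v$. With (8), this proves (9). ∎

We also need an elementary fact. For $\sigma\in\mathbb C$ and $\operatorname{Im}\omega>0$,
$$\sup_{t\in\mathbb R}\ \operatorname{Im}\frac{\sigma^2}{\omega+t}=\frac{|\sigma|^2-\operatorname{Re}\sigma^2}{2\operatorname{Im}\omega}=\frac{(\operatorname{Im}\sigma)^2}{\operatorname{Im}\omega}. \tag{10}$$
This holds because $1/(\omega+t)$ traces the circle with centre $-i/(2\operatorname{Im}\omega)$ and radius $1/(2\operatorname{Im}\omega)$, omitting only $0$.

## 3. Positivity and the structure theorem

If $G$ is a tree, $K$ is the entrywise square of the imaginary part of a single resolvent. It is then positive semidefinite by Schur's product theorem. In general, different rows of $K$ come from different path trees. The following identity shows that positivity still holds.

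**Proposition 8.** For a finite graph and all vertices $u,v$,
$$K_{uv}=\sum_{s,t}\eta_s\eta_t\sum_{Q:s\to t}\partial_ug_Q\ \overline{\partial_vg_Q}. \tag{11}$$
In particular, $K$ is positive semidefinite, and $0\le K_{uv}\le b_ub_v$.

*Proof.* We have
$$\partial_u\eta_t=\frac{\mathbf 1_{u=t}}{2i},\qquad \bar\partial_v\eta_t=-\frac{\mathbf 1_{v=t}}{2i}.$$
Since $b_s=(\overline{g_s}-g_s)/(2i)$ and $g_s$ is holomorphic, (8) gives $\partial_ub_s=\Delta_{su}/(2i)$.

Apply $\partial_u$ to the identity $\sum_t\eta_tW_{st}=b_s$. This gives
$$\sum_t\eta_t\,\partial_uW_{st}=\frac{\Delta_{su}-W_{su}}{2i}. \tag{12}$$
As $W$ is real, complex conjugation gives
$$\sum_t\eta_t\,\bar\partial_vW_{st}=\frac{W_{sv}-\overline{\Delta_{sv}}}{2i}. \tag{13}$$

Now apply $\bar\partial_v$ to (12). Since $\Delta_{su}$ is holomorphic,
$$\sum_t\eta_t\,\bar\partial_v\partial_uW_{st}=\frac{\partial_uW_{sv}-\bar\partial_vW_{su}}{2i}.$$
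Multiply by $\eta_s$ and sum over $s$. By the symmetry of $W$ and $\Delta$, we can evaluate the right side using (12) and (13):
$$\sum_{s,t}\eta_s\eta_t\,\bar\partial_v\partial_uW_{st}
=\frac{(\Delta_{uv}-W_{uv})-(W_{uv}-\overline{\Delta_{uv}})}{(2i)^2}
=\frac{W_{uv}-\operatorname{Re}\Delta_{uv}}2=K_{uv}.$$
Finally, $\bar\partial_v\partial_u|g_Q|^2=\partial_ug_Q\,\overline{\partial_vg_Q}$ because $g_Q$ is holomorphic. This proves (11), which exhibits $K$ as a Gram matrix. ∎

*Proof of Theorem 1.* First let $G$ be finite, and set all $z_v=z$. The real matrix $K_{uv}/(b_ub_v)$ is positive semidefinite with unit diagonal. Choose real unit vectors with
$$\langle e_u,e_v\rangle=\frac{K_{uv}}{b_ub_v}.$$
These inner products are nonnegative and automorphism-invariant.

By (6), the entrywise imaginary part of $\mathbf g$ on $T_u$ is $-\eta^{-1}h(A)\delta$. Hence
$$\sum_vp_up_v\langle e_u,e_v\rangle=\eta^2\sum_vK_{uv}=\|h(A)\delta\|^2=\int h^2\,d\rho_u .$$
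Since $0\le h\le1$, this proves (A).

For (B), let $v\ne u$ and choose $\tau$ with $\tau^2=\Delta_{uv}$. By (5),
$$(\operatorname{Im}\tau)^2=\tfrac12(|\Delta_{uv}|-\operatorname{Re}\Delta_{uv})\le K_{uv}.$$
By (9), $g_v^{G-u}=g_v+\tau^2/(-g_u)$. Applying (10) with $\omega=-g_u$ gives
$$b_v^{G-u}\ge b_v-\frac{K_{uv}}{b_u}.$$
Multiply by $b_u$, sum over $v\sim u$, and use (4):
$$\sum_{v\sim u}(b_ub_v-K_{uv})\le b_u\sum_{v\sim u}b_v^{G-u}=\frac{b_u^2}{|g_u|^2}-\eta b_u\le1-p_u. \tag{14}$$
This is (B), because $p_up_v\|e_u-e_v\|^2=2\eta^2(b_ub_v-K_{uv})$.

For infinite $G$, define $\mathbf g=(z-A)^{-1}\delta\in\ell^2(T_u)$, and define $K_{uv}$ by the same sum as before. Exhaust $G$ by finite induced subgraphs $G_k$. Their path trees exhaust $T_u$. Their adjacency operators $A_k$, extended by zero, converge strongly to $A$. Therefore
$$\|(z-A_k)^{-1}\delta-\mathbf g\|\le\eta^{-1}\|(A_k-A)\mathbf g\|\to0 .$$
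So $g_u^{G_k}\to g_u$ and $K_{uv}^{G_k}\to K_{uv}$. Symmetry, positive semidefiniteness and (14) pass to the limit. The proof of (A) is unchanged. ∎

## 4. The quantitative Gallai Lemma

*Proof of Theorem 2.* The set $S$ is finite, since degrees are bounded.

(a) By (B), $\|e_x-e_y\|\le\sqrt2\,\eta/\varepsilon$ for every edge $xy$ inside $S$. By the triangle inequality, every $v\in S$ satisfies
$$\langle e_u,e_v\rangle=1-\tfrac12\|e_u-e_v\|^2\ge1-\frac{\eta^2R^2}{\varepsilon^2}.$$
By (A) and the nonnegativity of the inner products, $\sum_{v\in S}p_v\langle e_u,e_v\rangle\le1$. This proves (a).

(b) If $I=\{\theta\}$, let $\eta\downarrow0$ in (a). Since $\varepsilon$ stays bounded away from zero, we get $\sum_{v\in S}\rho_v(I)\le1$.

Otherwise, let $\theta$ be the midpoint of $I$ and take $\eta=\frac{\sqrt3}2|I|$. Then $h\ge\frac34$ on $I$, so $p_v\ge\frac34\rho_v(I)$. Thus $\varepsilon>\frac32R|I|$, and $\eta^2R^2/\varepsilon^2<\frac13$. By (a), $\sum_{v\in S}p_v<\frac32$. Hence $\sum_{v\in S}\rho_v(I)<2$.

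For the final statement, take $S=V(G)$ and let $u$ be a centre of $G$. The number of roots in $I$ is $\sum_v\rho_v(I)$, which is positive and less than $2$. ∎

## 5. The quantitative Stability Lemma

We first bound the effect of real perturbations of the vertex variables.

**Lemma 9.** Let $G$ be finite. Let unprimed quantities refer to $z_s=z$, and primed quantities to $z_s=z+x_s$, where the $x_s$ are real. For every vertex $w$,
$$\sqrt{p_w}\le\sqrt{\eta\, b'_w}+\sum_s|x_s|\sqrt{b_sb'_s}.$$

*Proof.* Work on $T_w$. By (6),
$$(z-A)\mathbf g=\delta=(z-A+X)\mathbf g',$$
where $X$ is diagonal with entry $x_s$ at paths ending in $s$.

Put $\psi=-\operatorname{Im}\mathbf g=(\overline{\mathbf g}-\mathbf g)/(2i)$. Since $(z-A)\overline{\mathbf g}=\delta+2i\eta\,\overline{\mathbf g}$, we have $(z-A)\psi=\eta\,\overline{\mathbf g}$. Therefore
$$b_w=\psi^{\mathsf T}\delta=\psi^{\mathsf T}(z-A+X)\mathbf g'
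=\eta\,\mathbf g^*\mathbf g'+\sum_sx_s\sum_{P:w\to s}\psi_P\,g'_P .$$
By Cauchy–Schwarz and (7),
$$b_w\le\sqrt{b_wb'_w}+\sum_s|x_s|\sqrt{K_{ws}W'_{ws}}.$$
Proposition 8 gives $K_{ws}\le b_wb_s$. Symmetry and (7) give $W'_{ws}\le b'_s/\eta$. Substitute these bounds and multiply by $\sqrt{\eta/b_w}$. ∎

*Proof of Theorem 3.* By the exhaustion argument of Section 3, applied to both $G$ and $G-u$, we may assume that $G$ is finite. Put
$$\alpha=\frac1{g_u},\qquad\gamma=g_v^{G-u},\qquad\beta=b_v^{G-u},\qquad r=\frac{b_v}\beta .$$
Inequality (1) says that $p_w\le10r$. Choose $\sigma$ with $\sigma^2=\Delta_{uv}/g_u^2$. By (9),
$$g_v=\gamma+\frac{\sigma^2}{\alpha}. \tag{15}$$

Deleting the last vertex is a bijection from the paths from $v$ to $u$ to the paths in $G-u$ from $v$ to a neighbour of $u$. Hence, by (5) and (7),
$$|\sigma|^2\le\frac{W_{vu}}{|g_u|^2}=\sum_{t\sim u}W_{vt}^{G-u}\le\frac\beta\eta. \tag{16}$$
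Equations (15) and (16) give $|g_v-\gamma|\le|g_u|\beta/\eta$. So (2) follows from (1), and it remains to prove (1).

**Step 1: perturb at $v$ and $u$.** Add a real number $x\neq0$ to $z_v$. Since $\mu$ is affine in each variable, $1/g_u$ becomes
$$\alpha(x)=\alpha\,\frac{1+xg_v}{1+x\gamma}=\alpha-\frac{\sigma^2}{-\gamma-1/x}. \tag{17}$$
Now also add a real number $y$ to $z_u$, and use primes for the resulting quantities. Then $g'_u=1/(\alpha(x)+y)$.

Let $y\to\infty$. For $s\neq u$, the quantity $g'_s$ tends to the corresponding quantity in $G-u$, with the perturbation $x$ retained. We obtain three estimates:

* $y^2b'_u\to\operatorname{Im}\alpha(x)$.
* $\lim b'_w\le\operatorname{Im}\alpha(x)$. This follows from (4), because $w\sim u$.
* $g'_v\to\gamma/(1+x\gamma)$, so $x^2b'_v\to x^2\beta/|1+x\gamma|^2\le1/\beta$.

Lemma 9 therefore gives
$$\sqrt{p_w}\le\sqrt{\eta\operatorname{Im}\alpha(x)}+\sqrt{b_u\operatorname{Im}\alpha(x)}+\sqrt r .$$
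With $J=\inf_{x\ne0}\operatorname{Im}\alpha(x)\ge0$, this yields
$$\sqrt{p_w}\le\sqrt{\eta J}+\sqrt{b_uJ}+\sqrt r. \tag{18}$$

**Step 2: bound $J$.** By (17) and (10), with $\omega=-\gamma$,
$$J=\operatorname{Im}\alpha-\frac{(\operatorname{Im}\sigma)^2}\beta. \tag{19}$$
By (15) and (10), with $\omega=\alpha$,
$$b_v\ge\beta-\frac{(\operatorname{Im}\sigma)^2}{\operatorname{Im}\alpha}=\frac{\beta J}{\operatorname{Im}\alpha}.$$
Thus $J\le r\operatorname{Im}\alpha$. Since $b_u\operatorname{Im}\alpha=(\operatorname{Im}\alpha)^2/|\alpha|^2\le1$, we get $b_uJ\le r$.

By (19) and (16), $\operatorname{Im}\alpha\le J+1/\eta$. Hence $J\le r(J+1/\eta)$, that is, $(1-r)\eta J\le r$.

**Step 3: conclude.** If $r\ge\frac1{10}$, then $p_w\le1\le10r$. Otherwise $\eta J\le\frac{10}9r$, and (18) gives
$$p_w\le\big(2+\sqrt{10/9}\big)^2r<10r .\qquad\blacksquare$$

## 6. Vertex-transitive graphs

In this section $p_v=p$ and $b_v=b$ do not depend on $v$. If $G$ is finite, $\rho$ is the uniform distribution on the roots, counted with multiplicity.

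*Proof of Theorem 4.* Let $\bar e=\frac1n\sum_ve_v$. The variational characterization of $\lambda$, applied to each coordinate, gives
$$\sum_{u,v}\|e_u-e_v\|^2=2n\sum_u\|e_u-\bar e\|^2\le\frac n\lambda\sum_u\sum_{v\sim u}\|e_u-e_v\|^2 .$$
Multiply by $p^2/2$. By (A), the left side becomes
$$n^2p^2-n\int h^2\,d\rho=\Big(\sum_jh(\theta_j)\Big)^2-\sum_jh(\theta_j)^2 .$$
Bounding the right side by (B), we get
$$2\sum_{j<k}h(\theta_j)h(\theta_k)\le\frac{n^2\eta^2(1-p)}\lambda .$$

Take $\theta=\theta_i$, so that $h(\theta_i)=1$ and $p\ge1/n$. Keeping only the pairs that contain $i$ gives
$$\sum_{j\ne i}\frac1{(\theta_i-\theta_j)^2+\eta^2}\le\frac{n(n-1)}{2\lambda}.$$
Let $\eta\downarrow0$. ∎

*Proof of Theorem 5(a)–(c).* For the moment, allow the connected transitive graph $G$ to be finite or infinite. Let $|I|>0$ and $\rho(I)>0$, and put $r=\rho(I)/(2|I|)$.

Apply Theorem 2(b) to a ball of radius $R=\lceil r\rceil-1<r$. This ball has $B(r)$ vertices, so
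$$\rho(I)\;B\!\left(\frac{\rho(I)}{2|I|}\right)<2. \tag{20}$$

By connectedness, $B(r)\ge\min\{r,|V(G)|\}$. For infinite $G$, (20) gives $\rho(I)^2<4|I|$. This proves (a); one-point intervals follow by taking limits.

Substituting $B(r)\ge cr^d$ in (20) gives (b).

For (c), suppose $B(r)\ge ce^{ar}$ with $a,c>0$. Either $\rho(I)\le|I|$, or (20) gives $ce^{ar}<2/|I|$. In both cases $\rho(I)\le C_G|I|\log(1/|I|)$. ∎

*Proof of Theorem 5(d).* We use the standard square-root argument for invariant positive definite kernels.

The kernel $k(u,v)=\langle e_u,e_v\rangle$ is symmetric and nonnegative. By (A), its row sums are at most $1/p$. By Schur's test it defines a bounded operator on $\ell^2(V)$. This operator is positive semidefinite and commutes with automorphisms.

Its positive square root therefore has a real, symmetric, invariant kernel $f$, and
$$\sum_xf(u,x)f(v,x)=\langle e_u,e_v\rangle.$$
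Define
$$F(u,x)=\sum_{v\sim u}\big(f(u,x)-f(v,x)\big)^2 .$$
Fix a vertex $o$. By (B),
$$\sum_xF(o,x)=\sum_{v\sim o}\|e_o-e_v\|^2\le\frac2{b^2}.$$
On the other hand,
$$\sum_uF(u,o)=2\sum_{\{u,v\}\in E(G)}\big(f(u,o)-f(v,o)\big)^2\ge2\lambda_0\sum_uf(u,o)^2=2\lambda_0 .$$

The two sums are equal by unimodularity. Hence $b(z)\le\lambda_0^{-1/2}$ throughout the upper half-plane.

The function $\theta\mapsto b(\theta+i\eta)/\pi$ is the Poisson integral of $\rho$. As $\eta\downarrow0$, the measures with these densities converge weakly to $\rho$. So $\rho$ is at most $1/(\pi\sqrt{\lambda_0})$ times Lebesgue measure. ∎

*Proof of Corollary 6.* Let $G$ be connected and transitive of even order $n$, and let $I=[-s,s]$ with $s>0$. Since $\mu(G,x)$ is an even polynomial, $I$ contains either no roots or at least two.

In the second case $\rho(I)\ge2/n$. With $r=\rho(I)/(2|I|)$, inequality (20) forces $B(r)<n$, and hence $B(r)\ge r$. So in both cases
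$$\rho([-s,s])\le2\sqrt{2s}.$$
In particular, $0$ is not a root. Since $\operatorname{pm}(G)=|\mu(G,0)|$,
$$\frac1n\log\operatorname{pm}(G)=\int\log|t|\,d\rho(t).$$
For $\varepsilon>0$, uniformly in $G$,
$$0\le\int\big(\log\max\{|t|,\varepsilon\}-\log|t|\big)\,d\rho(t)=\int_0^\varepsilon\rho([-s,s])\,\frac{ds}s\le4\sqrt{2\varepsilon}.$$

The matching measures of the $G_k$ have uniformly bounded supports, and each moment is determined by a ball of fixed radius. They therefore converge weakly, as in [ACFK]. So the integrals of $\log\max\{|t|,\varepsilon\}$ converge for each $\varepsilon$, and the uniform estimate completes the proof. ∎

## 7. Sharpness

**Theorems 2 and 4.** The roots for the cycle $C_n$ are $2\cos\frac{(2j-1)\pi}{2n}$. The gap between the two largest is asymptotic to $2\pi^2/n^2$, while $\sqrt{2\lambda}/n\sim2\sqrt2\,\pi/n^2$.

The closed interval $I$ between these two roots has $\rho_v(I)=2/n\sim(2/\pi^2)R|I|$, where $R=\lfloor n/2\rfloor$. So the threshold $2R|I|$ in Theorem 2 is optimal up to a constant factor.

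For the complete graph on $n$ vertices, $\lambda=n$, and $y=\mu(G,x)$ satisfies Hermite's equation $y''-xy'+ny=0$. Evaluating at a root $\theta_i$ gives
$$\sum_{j\ne i}\frac1{(\theta_i-\theta_j)^2}=\Big(\frac{y''}{2y'}\Big)^2-\frac{y'''}{3y'}=\frac{n-1}3-\frac{\theta_i^2}{12}.$$
For odd $n$ and $\theta_i=0$, this equals $n(n-1)/(3\lambda)$. So the constant $\frac12$ in Theorem 4 cannot be lowered below $\frac13$.

**Theorem 3.** Take the path $1,2,\dots,2k+1$, with $\theta=0$ and $(v,u,w)=(1,2,3)$. As $\eta\downarrow0$, both $p_v$ and $p_w$ tend to $1/(k+1)$, while $p_v^{G-u}=1$. So the linear dependence on $p_w$ in (1) is optimal, and the best constant lies between $1$ and $10$.

**Theorem 5.** For $\mathbb Z$, the density of $\rho$ is $1/(\pi\sqrt{4-t^2})$. So the exponent in (a) is optimal, and the density need not be bounded without non-amenability.

For the $D$-regular tree, $\lambda_0=(\sqrt{D-1}-1)^2$, and the Kesten–McKay density at $0$ is $\sqrt{D-1}/(\pi D)$. Its ratio to the bound in (d) tends to $1$ as $D\to\infty$. So the constant $1/\pi$ is optimal.

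## References

[ACFK] M. Abért, P. Csikvári, P. E. Frenkel, G. Kun, *Matchings in Benjamini–Schramm convergent graph sequences*, Trans. Amer. Math. Soc. 368 (2016), 4197–4218.

[ACH] M. Abért, P. Csikvári, T. Hubai, *Matching measure, Benjamini–Schramm convergence and the monomer-dimer free energy*, J. Stat. Phys. 161 (2015); arXiv:1405.6740.

[BM] F. Bencs, A. Mészáros, *Atoms of the matching measure*, Electron. J. Probab. 27 (2022); arXiv:2005.12107.

[C] P. Csikvári, *Matchings in vertex-transitive bipartite graphs*, Israel J. Math. 215 (2016); arXiv:1407.5409.

[G81] C. D. Godsil, *Matchings and walks in graphs*, J. Graph Theory 5 (1981), 285–297.

[G95] C. D. Godsil, *Algebraic matching theory*, Electron. J. Combin. 2 (1995), R8.

[HL] O. J. Heilmann, E. H. Lieb, *Theory of monomer-dimer systems*, Comm. Math. Phys. 25 (1972), 190–232.

[KC] C. Y. Ku, W. Chen, *An analogue of the Gallai–Edmonds structure theorem for non-zero roots of the matching polynomial*, J. Combin. Theory Ser. B 100 (2010); arXiv:0806.4619.

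[KRS] C. Kenyon, D. Randall, A. Sinclair, *Approximating the number of monomer-dimer coverings of a lattice*, J. Stat. Phys. 83 (1996).

[KW] C. Y. Ku, K. B. Wong, *Gallai–Edmonds structure theorem for weighted matching polynomial*, Linear Algebra Appl. 439 (2013); arXiv:1006.1028.

[LP] R. Lyons, Y. Peres, *Probability on Trees and Networks*, Cambridge University Press, 2016.

[Sa] J. Salez, *Spectral atoms of unimodular random trees*, J. Eur. Math. Soc. 22 (2020).

[Sp] T. J. Spier, *A refined Gallai–Edmonds structure theorem for weighted matching polynomials*, arXiv:2006.15215.
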